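\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}_2}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\inv}{^{-1}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\title[Blow-analytic Poincar\'e conjecture]{The Poincar\'e Conjecture for Blow-analytic Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A semialgebraic homeomorphism of compact Nash manifolds is called blow-Nash if both it and its inverse become analytic after finitely many blowings-up. Equivalently, both send real analytic arcs to real analytic arcs.

We prove that every homotopy sphere of dimension $n\ne4$ is blow-Nash homeomorphic to the standard sphere, by a map that is an analytic diffeomorphism off a single point. More generally, in dimensions at least five, a homeomorphism that is a diffeomorphism off a finite set is a uniform limit of blow-Nash homeomorphisms. The proof constructs algebraic compactifications of $\RR^n$ and moves their divisors at infinity by diffeomorphisms, which are obtained by surgery from the Kahn--Priddy theorem.
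\end{abstract}
\maketitle

\section{Introduction.}

A map $f$ of real analytic manifolds is \emph{blow-analytic} if $f\circ\pi$ is analytic for some locally finite composition $\pi$ of blowings-up with smooth nowhere dense centers. It is \emph{arc-analytic} if it sends analytic arcs to analytic arcs. A \emph{Nash manifold} is a semialgebraic analytic submanifold, without boundary, of a Euclidean space. Every compact real analytic manifold is analytically diffeomorphic to one. A \emph{blow-Nash homeomorphism} is a semialgebraic homeomorphism $f$ such that both $f$ and $f\inv$ are blow-analytic.

The inverse function theorems of \cite{FKPau}, \cite{FKP} and \cite{Ca} show that these maps share several properties of diffeomorphisms. Our main result is that they nevertheless detect no exotic sphere outside dimension four.

\begin{thm}\label{spheres}
Let $\Sigma$ be a compact Nash manifold of dimension $n\neq4$, homotopy equivalent to $S^n$. Then there is a blow-Nash homeomorphism $\Sigma\to S^n$ that is a Nash diffeomorphism off one point.
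\end{thm}

For $n\ge5$ this is a special case of an approximation theorem.

\begin{thm}\label{approx}
Let $h:M\to M'$ be a homeomorphism of compact Nash manifolds of dimension $n\ge5$ that is a $C^\infty$ diffeomorphism off a finite set $S$. Then $h$ is a uniform limit of blow-Nash homeomorphisms that are Nash diffeomorphisms off $S$.
\end{thm}

Let $\Theta_n$ denote the finite group of oriented homotopy $n$-spheres, $n\ge 5$, see \cite{KM}.

\begin{cor}\label{PL}
Let $M$, $M'$ be compact Nash manifolds of dimension $n$. Suppose that $n\le7$ or, more generally, that $H^i(M;\Theta_i)=0$ for $7\le i<n$. Then $M$ and $M'$ are blow-Nash homeomorphic if and only if they are PL homeomorphic.
\end{cor}

In particular, the case $n=4$ of Theorem \ref{spheres} is equivalent to the smooth four-dimensional Poincar\'e conjecture.

The usual homeomorphism $\Sigma\to S^n$ is built from the cone over a diffeomorphism of $S^{n-1}$. Restricting to lines, one sees that such a cone can be arc-analytic only if the diffeomorphism is odd. The following local theorem replaces the cone construction.

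Write $S^n=\RR^n\cup\{\infty\}$. Let $g$ be an orientation-preserving homeomorphism germ of $(S^n,\infty)$ that is a diffeomorphism off $\infty$. The identity of $\RR^n$ and the chart $g$ define a smooth structure on $S^n$, and hence an element $\theta(g)\in\Theta_n$. Let $\mathcal G_n$ be the set of continuous semialgebraic arc-analytic maps $g:S^n\to S^n$ such that $g\inv(\infty)=\{\infty\}$, $g$ is Nash on $\RR^n$, and the germ of $g$ at $\infty$ is of the above kind and has an arc-analytic inverse.

\begin{thm}\label{local}
For every $n\geq5$ the map $\theta:\mathcal G_n\to\Theta_n$ is surjective.
\end{thm}

The proof has three steps. In Section \ref{completions} we associate an element of $\theta(\mathcal G_n)$ with each diffeomorphism of a piece $U$ of the divisor at infinity of a compactification of $\RR^n$. In Section \ref{construction} we use skew-symmetric matrices to construct a stably parallelizable $U$ containing a projective space of about half its dimension. In Section \ref{surgery} we show that the diffeomorphisms of this $U$ realize enough framed bordism classes of $\RP^\infty$ for the Kahn--Priddy theorem to apply.

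\subsection{Blow-analytic maps and smooth structures}

Blow-analytic homeomorphisms originate in Kuo's classification of real singularities \cite{Kuo}. We use two results about them.

\begin{thm}\label{BM}{\rm(Bierstone \& Milman, \cite{BM})}
A semialgebraic map of nonsingular real algebraic varieties is arc-analytic if and only if it is blow-analytic.
\end{thm}

This applies to compact Nash manifolds, by the Nash--Tognoli theorem \cite{BCR}.

\begin{thm}\label{FKPau}{\rm(Fukui, Kurdyka \& Paunescu, \cite{FKPau})}
The inverse of a subanalytic, arc-analytic, bi-Lipschitz homeomorphism germ of $(\RR^n,0)$ is arc-analytic.
\end{thm}

Fukui, Kurdyka and Parusi\'nski \cite{FKP} proved, among other things, that a blow-Nash homeomorphism of class $C^1$ is a $C^1$ diffeomorphism. So if $\Sigma$ is exotic, neither the map in Theorem \ref{spheres} nor its inverse is $C^1$.

The closest earlier flexibility results are the following. Kobayashi and Kuo \cite{KK} straightened every unibranched plane curve germ by a blow-analytic homeomorphism. Like them, we obtain homeomorphisms from isomorphisms between neighbourhoods of exceptional sets. Benedetti and Marin \cite{BeMa}, in dimension three, and Mikhalkin \cite{Mi}, in general, joined any two closed connected manifolds of the same dimension by blowings-up and blowings-down. The resulting correspondences need not be continuous.

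The use of an involution to make a cone algebraic goes back to Looijenga \cite{Lo}. Transfers have been used to construct group actions on exotic spheres, see Stolz \cite{St}, and Kuhn, Quigley and Wang \cite{KQW}, who apply the Kahn--Priddy theorem at odd primes. Our conversion of bordisms into $h$-cobordisms follows the ideas of Winkelnkemper's open books \cite{Wi} and of Kreck's modified surgery \cite{Kr}.

\subsection{Open problems.}

We expect that Corollary \ref{PL} holds without the cohomological hypothesis. We do not prove this; it would require homeomorphisms with non-isolated singularities. We also do not know whether the map in Theorem \ref{spheres} can always be chosen bi-Lipschitz, or with bounded jacobian determinant.

\section{Homeomorphisms with isolated singularities.}

Here we deduce Theorems \ref{spheres} and \ref{approx} and Corollary \ref{PL} from Theorem \ref{local}.

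Let $n\ge5$, and let $D$ be a closed disc around $\infty$ on which $g$ is injective, and nonsingular off $\infty$. Then $g(D)$ is a smooth disc, and $\theta(g)$ is the obstruction to extending $g|\partial D$ to a diffeomorphism $D\to g(D)$, see \cite{Mu}. The following properties are standard.
\begin{enumerate}
\item[(a)] $\theta(g)$ depends only on the isotopy class of $g|\partial D$, and $\theta(gg')=\theta(g)+\theta(g')$.
\item[(b)] If $\theta(g)=\theta(g')$, then $g$ can be changed in an arbitrarily small disc so that its germ becomes $g'$, while it remains a homeomorphism and a diffeomorphism off $\infty$.
\end{enumerate}
Since $\mathcal G_n$ is closed under composition and $\Theta_n$ is finite,
$$\mathcal B_n:=\theta(\mathcal G_n)$$
is a subgroup of $\Theta_n$.

\begin{proof}[Proof of Theorem \ref{approx}]
For $p\in S$ choose a Nash map $\chi_p:M\to S^n$ that is a local diffeomorphism at $p$ and satisfies $\chi_p\inv(\infty)=\{p\}$. Such a map is obtained by approximating a smooth map that collapses the complement of a ball. Choose a Nash diffeomorphism germ $\kappa_p:(S^n,\infty)\to(M',h(p))$ such that $\kappa_p\inv h\chi_p\inv$ preserves orientation. By Theorem \ref{local} and (b), after an arbitrarily small change of $h$ we have
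$$h=\kappa_p\circ g_p\circ\chi_p\quad\text{near }p,\qquad g_p\in\mathcal G_n .$$

Let $M'\subset\RR^m$, let $R$ be a Nash retraction of a neighbourhood of $M'$ onto $M'$, and put $\rho(x)=\prod_{p\in S}|x-p|^2$. By the \L ojasiewicz inequality we may fix an integer $a\geq1$ such that
\begin{equation}\label{loj}
\rho^{a-1}\,\|(dh)\inv\|\to0\quad\text{at }S .
\end{equation}
Put $\Phi=\sum_pe_p\cdot(\bar\kappa_p\circ g_p\circ\chi_p)$. Here $\bar\kappa_p:S^n\to\RR^m$ is a polynomial map agreeing with $\kappa_p$ to high order at $\infty$, and $e_p$ is a polynomial agreeing to high order with $1$ at $p$ and with $0$ at the other points of $S$. The map $\Phi$ is semialgebraic, arc-analytic, and Nash off $S$. The map $g_p\circ\chi_p$ is H\"older at $p$, and its differential is bounded by a negative power of the distance to $p$. So if the orders are high enough, $\eta=(h-\Phi)/\rho^a$ extends to a $C^1$ map on $M$.

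Let $\bar\eta$ be a polynomial map $C^1$-close to $\eta$, and put $f=R\circ(\Phi+\rho^a\bar\eta)$. Then $f$ is semialgebraic, arc-analytic, and Nash off $S$. By \eqref{loj}, the map
$$u=f\circ h\inv=R\circ\big(\id+(\rho^a(\bar\eta-\eta))\circ h\inv\big)$$
is of class $C^1$ and is $C^1$-close to the identity of $M'$. Hence it is a $C^1$ diffeomorphism. Thus $f$ is a homeomorphism close to $h$, and a Nash diffeomorphism off $S$. Near $h(S)$ the map $u$ is semialgebraic and arc-analytic. By Theorem \ref{FKPau} so is $u\inv$, and therefore so is $f\inv=h\inv\circ u\inv$. We conclude by Theorem \ref{BM}.
\end{proof}

A homotopy sphere of dimension $n\ge5$ is a union of two discs glued by a diffeomorphism, and for $n\le3$ it is diffeomorphic to $S^n$. So Theorem \ref{spheres} follows.

\begin{proof}[Proof of Corollary \ref{PL}]
Semialgebraically homeomorphic compact Nash manifolds are PL homeomorphic \cite{SY}. Conversely, the obstructions to smoothing a PL homeomorphism lie in $H^i(M;\Theta_i)$, $i\ge7$, see \cite{Mu}, \cite{HM}. If $n\le6$ the manifolds are diffeomorphic, hence Nash diffeomorphic. Otherwise only the top obstruction can be nonzero. So there is a homeomorphism that is a diffeomorphism off a finite set, and Theorem \ref{approx} applies.
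\end{proof}

Since $\Theta_5=\Theta_6=0$, we assume from now on that $n\ge7$, and we put
$$q=\lfloor n/2\rfloor,\qquad k=n-q-1 .$$
Thus $k=q-1$ for even $n$ and $k=q$ for odd $n$.

\section{Normal crossing completions of $\RR^n$.}\label{completions}

\subsection{Completions}
A \emph{completion} is a compact nonsingular affine real algebraic variety $V$, in the sense of \cite{BCR}, that contains $\RR^n$ as a Zariski open subset whose complement $A=E_1\cup\dots\cup E_m$ is a simple normal crossing divisor. Precisely, $E_i$ is the zero set of a regular section $s_i$ of an algebraic line bundle $L_i$, and at each point the sections that vanish have independent differentials.

\begin{lem}\label{nash}
Let $\Psi$ be a $C^\infty$ diffeomorphism between neighbourhoods of $A$ with $\Psi(E_i)=E_i$ for all $i$. Suppose that the germ $g_\Psi$ that it induces at $\infty\in S^n=V/A$ preserves orientation. Then $\theta(g_\Psi)\in\mathcal B_n$.
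\end{lem}

\begin{proof}
Using a cut-off function on $\RR^n$, extend the germ of $\Psi$ along $A$ to a smooth map $V\to V$ sending $\RR^n$ into $\RR^n$. Consider
$$G=\{(v,v',u_1,\dots,u_m):\ u_i\in\mathrm{Iso}(L_{i,v},L_{i,v'}),\ s_i(v')=u_is_i(v)\}.$$
These equations are independent in the variables $(v',u)$: use $u_i$ if $s_i(v)\ne0$, and $ds_i(v')$ otherwise. So $G$ is a Nash manifold. Let $\pi,\pi':G\to V$ be the two projections. The map $\Psi$ defines a smooth section of $\pi$. Approximate this section by a Nash map $\tau:V\to G$. Then $\pi\tau$ is a Nash diffeomorphism. Hence $F=\pi'\tau(\pi\tau)\inv$ is a Nash map $V\to V$, $C^1$-close to $\Psi$, with $F\inv(E_i)=E_i$. In particular it is a diffeomorphism between neighbourhoods of $A$.

Let $g:S^n\to S^n$ be induced by $F$. Nonconstant analytic arcs at $\infty\in S^n$ are the same as meromorphic arcs in $\RR^n$ having a pole. Since $V$ is compact and birational to $\RR^n$, these are the same as analytic arcs in $V$ that meet $A$ and are not contained in $A$. Hence $g$ and the inverse of its germ at $\infty$ are arc-analytic. Thus $g\in\mathcal G_n$, and $\theta(g)=\theta(g_\Psi)$ by (a).
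\end{proof}

Our first example is suggested by \cite{BS}.

\begin{lem}\label{kervaire}
If $n\equiv1\pmod4$, then $\mathcal B_n$ contains the Kervaire sphere.
\end{lem}

\begin{proof}
Here $q$ is even. Let $\xi$ be the bundle over the unit sphere $S^{q+1}\subset\CC^{q/2+1}$ whose fibre at $v$ is the complex hyperplane $v^\perp$. Then $\xi\oplus\RR=TS^{q+1}$. Fix $e\in S^{q+1}$. Projection onto $e^\perp$ along $\CC(v+e)$ trivializes $\xi$ algebraically off $-e$. Pull $\xi$ back by the blowing-up $\RP^{q+1}\to S^{q+1}$ of $-e$. The projective bundle $V=P(\xi\oplus\RR)$ is then a completion of $\RR^{q+1}\times\RR^q$.

A trivialization of $\xi$ near $-e$ gives coordinates $([x:t],y)$ on $V$ over a neighbourhood of the hyperplane at infinity, where $x\in S^q$, $t$ is small and $y\in\RP^q$. Let $\delta:\RR^q\to SO(q+1)$ be equal to $1$ off a compact set and represent the clutching class of $TS^{q+1}$. Put $\Psi([x:t],y)=([\delta(y)x:t],y)$, and extend $\Psi$ by the identity near the rest of $A$.

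Let $\gamma:S^q\to SO(q)$ be the clutching map of $\xi$. Define diffeomorphisms of $S^q\times S^q=S^q\times(\RR^q\cup\infty)$ by $F_1(x,y)=(x,\gamma(x)y)$ and $F_2(x,y)=(\delta(y)x,y)$. Up to orientation, $\theta(g_\Psi)$ is obtained by gluing $D^{q+1}\times S^q$ to $S^q\times D^{q+1}$ by $F_1\inv F_2F_1$. Since $F_1$ extends over $S^q\times D^{q+1}$, we may glue by $F_2F_1$ instead. This is Milnor's description \cite{Mil} of the boundary of the plumbing of the $D^{q+1}$-bundles defined by $\gamma$ and $\delta$. Both are the tangent disc bundle of $S^{q+1}$, so we obtain the Kervaire sphere.
\end{proof}

\subsection{Framed manifolds}
All framings are stable. Let $C_2=\{1,T\}$ and $\Lambda=\ZZ[C_2]$. A tilde denotes the double cover. We use the following results of Wall \cite[Theorems 1.1 and 5.2, and \S13A]{Wa}.
\begin{enumerate}
\item[(W1)] Let $X^{2q}$ be framed, $q\ge3$, with $\pi_1X=C_2$. On $\pi_qX$ there are the intersection form $\lambda(x,y)=x\cdot y+(x\cdot Ty)T$, where the dot is taken in $\widetilde X$, and the self-intersection form $\mu$, with values in $\Lambda/(1-(-1)^q)\Lambda$. They satisfy
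$$\lambda(x,x)=(1+(-1)^q)\mu(x),\quad \mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y).$$
Classes on which $\lambda$ and $\mu$ vanish are represented by disjoint embedded spheres on which framed surgery can be done. For odd $q$ write $\mu=\mu_1+\mu_TT$. Then $\mu_1$ is the Kervaire form of $\widetilde X$, and $\mu_1+\mu_T$ is that of $X$.
\item[(W2)] The Whitehead group of $C_2$ is zero. The signatures of a form tensored down to $\ZZ$ and of its underlying $\ZZ$-form, divided by $8$, give an isomorphism $L_0(\Lambda)\cong\ZZ^2$. Moreover $L_1(\Lambda)=0$, and the maps $L_2(\ZZ)\to L_2(\Lambda)$ and $L_3(\ZZ[\ZZ])\to L_3(\Lambda)$ are isomorphisms of groups of order two.
\end{enumerate}

We identify $\pi_n^s(\RP^\infty)$ with the kernel of $\Omega_n^{fr}(\RP^\infty)\to\Omega^{fr}_n=\pi_n^s$. The transfer $\tr:\Omega_n^{fr}(\RP^\infty)\to\pi_n^s$ sends $[X]$ to $[\widetilde X]$.

\subsection{Pages}
Let $U^{n-1}$ be a compact connected framed manifold with connected boundary and $\pi_1U=C_2$. Suppose that $U$ is embedded in the nonsingular part of the divisor $A$ of a completion, with nontrivial normal bundle. A punctured tubular neighbourhood of $U$ is then a copy of $\widetilde U\times(0,1]$ in $\RR^n$. We call $U$ a \emph{page} if the framing of $\widetilde U\times(0,1]$ lifted from $U$ extends to $\RR^n$.

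A \emph{cobordism over $U$} is a compact manifold $Y$ with an identification $\partial Y=\partial(U\times I)$. If the framing of $U$ and its map to $\RP^\infty$ are extended to $Y$, we denote by $[Y]\in\Omega_n^{fr}(\RP^\infty)$ the class of $Y\cup-(U\times I)$. If $Y$ is an $h$-cobordism, we put
$$\Sigma(Y)=\big(S^n\setminus\mathrm{int}(\widetilde U\times[\tfrac12,1])\big)\cup\widetilde Y .$$

\begin{lem}\label{page}
If $Y$ is an $h$-cobordism over a page, then $\Sigma(Y)\in\mathcal B_n$. If $Y$ is framed, then $\Sigma(Y)$ has a framing representing $\tr[Y]$.
\end{lem}

\begin{proof}
By the $s$-cobordism theorem, $Y$ is $U\times I$ with one end identified with $U$ by a diffeomorphism $\psi$ equal to the identity near $\partial U$. Let $\tilde\psi$ be the lift equal to the identity near $\partial\widetilde U$. Then $\tilde\psi\times\id$ extends smoothly over the zero section of the tubular neighbourhood of $U$. Extend it by the identity to a diffeomorphism $\Psi$ near $A$. Up to orientation, both $\theta(g_\Psi)$ and $\Sigma(Y)$ are obtained by cutting $S^n$ along $\widetilde U\times\frac12$ and regluing by $\tilde\psi$. So Lemma \ref{nash} gives the first claim.

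Extend the framing of $\RR^n$ to a null-bordant framing of $S^n$. Together with the framing of $\widetilde Y$, it makes $\Sigma(Y)$ framed bordant to the disjoint union of $S^n$ and $\widetilde Y\cup-(\widetilde U\times I)$.
\end{proof}

Recall that $bP_{n+1}\subset\Theta_n$ consists of the boundaries of framed manifolds.

\begin{cor}\label{bP}
If a page of dimension $n-1$ exists, then $2\Theta_n+bP_{n+1}\subset\mathcal B_n$.
\end{cor}

\begin{proof}
Since $U$ is orientable, $Y=(U\times I)\#\Sigma$ gives $\Sigma(Y)=2\Sigma$. The group $bP_{n+1}$ is zero for even $n$, and is generated by the Kervaire sphere for $n\equiv1\pmod 4$.

Let $n\equiv3\pmod4$. By (W2) some element of $L_0(\Lambda)$ has underlying $\ZZ$-form of signature $8$. Realize it by a normal bordism, relative to the boundary, from $U\times I$ to a homotopy equivalent manifold $Y$, see \cite[Theorem 5.8]{Wa}. Its double cover gives a framed bordism of signature $\pm8$ from $S^n$ to $\Sigma(Y)$. So $\Sigma(Y)$ generates $bP_{n+1}$.
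\end{proof}

\section{Construction of a page.}\label{construction}

\begin{thm}\label{exists}
There are a page $U$ and a compact framed $(n-1)$-manifold $U^+\supset U$ with the following properties.
\begin{enumerate}
\item[(i)] The interior of $U^+$ contains an embedded $\RP^k$. If $n\not\equiv3\pmod4$, then $U^+$ is a tubular neighbourhood of it. If $n\equiv3\pmod4$, then $U^+\simeq\RP^k\vee S^q$.
\item[(ii)] If $n+1$ is not a power of $2$, then $U^+=U$. Otherwise $U^+$ is obtained from $U$ by attaching one $q$-handle, whose core is a disc in $\RP^q$.
\item[(iii)] If $n\equiv3\pmod4$, then there is $z\in\pi_qU$ with $\mu(z)=T$.
\end{enumerate}
\end{thm}

\subsection{Skew-symmetric modifications}
Start with the completion $V_0=\RP^{k+1}\times\RP^q$. Let $t$ and $t'$ be the equations of the hyperplanes at infinity of the two factors, and let $L$ be the line bundle of which $t$ is a section. Put
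$$E=\{t=0,\ t'\ne0\}=\RP^k\times\RR^q .$$
Let $Q$ be a skew-symmetric $(k+1)\times(k+1)$ matrix and $b$ a column of length $k+1$, whose entries are smooth sections of $L$. Define $V(Q,b)\subset V_0\times\RP^{k+1}$ as the set of points $(v,[\zeta:\zeta_0])$ such that
\begin{equation}\label{skew}
\big(Q(v)+t(v)I\big)\zeta=\zeta_0\,b(v).
\end{equation}

\begin{lem}\label{generic}
The pair $(Q,b)$ can be $C^1$-approximated by regular sections for which the equations \eqref{skew} are transversal and $V(Q,b)$ is a completion.
\end{lem}

\begin{proof}
A skew-symmetric matrix has no nonzero real eigenvalue. So for regular $(Q,b)$ the projection $V(Q,b)\to V_0$ is biregular over $t\neq0$.

Regard $t,Q,b$ for a moment as independent variables. For fixed $(\zeta,\zeta_0)\ne0$, the linear map $(t,Q,b)\mapsto(Q+tI)\zeta-\zeta_0b$ is onto. So the solutions of \eqref{skew} form a vector bundle over $\RP^{k+1}$. On it, put
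$$\sigma=\frac{t\zeta_0+\langle b,\zeta\rangle}{\zeta_0^2+|\zeta|^2}.$$
The scalar product of \eqref{skew} with $\zeta$ gives $t=\zeta_0\sigma$. Also $\sigma$ is a nonzero linear form on each fibre: take $t=\zeta_0$, $Q=0$, $b=\zeta$. Thus $\{t=0\}$ is the normal crossing divisor $\{\zeta_0\sigma=0\}$.

Now approximate $(Q,b)$ by regular sections, and let it vary by a finite-dimensional space of regular sections spanning every fibre. Since $t$ and $t'$ have independent differentials on $V_0$, the total space of the family \eqref{skew} is cut out transversally, and $\zeta_0,\sigma,t'$ define a simple normal crossing divisor on it. Apply Sard's theorem to the projections of its strata to the parameter space.
\end{proof}

For such $(Q,b)$, let $W\subset V(Q,b)$ be the open set $\{\zeta_0t'\ne0\}$, and set $\zeta_0=1$ on it. Then $W$ is the disjoint union of $\RR^n$ and the nonsingular hypersurface
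$$E(Q,b)=\{(v,\zeta)\in E\times\RR^{k+1}:\ Q(v)\zeta=b(v)\},$$
whose equation in $W$ is $t=0$. Stably $T\RP^{k+1}=(k+2)L$, and \eqref{skew} takes values in $(k+1)L$. Hence $TW$ is stably isomorphic to $L$. Fix such an isomorphism. It frames $E(Q,b)$, whose normal bundle is $L$. It also frames $\RR^n$, where $t$ trivializes $L$. The two framings agree on a punctured tubular neighbourhood. This proves the following.

\begin{lem}\label{subpage}
Let $(Q,b)$ be as in Lemma \ref{generic}. Let $U\subset E(Q,b)$ be a compact connected submanifold of codimension zero with connected boundary, such that $\pi_1U=C_2$ and $L|U$ is nontrivial. Then $U$ is a page.
\end{lem}

\subsection{Good pairs}
Let $Q$ be a real skew-symmetric matrix of size $k+1$, and let $B$ be a linear map with values in $\RR^{k+1}$. We call $(Q,B)$ \emph{good} if $\mathrm{Im}\,Q+\mathrm{Im}\,B=\RR^{k+1}$. Let $\mathcal O_c$ be the space of good pairs with $B:\RR^c\to\RR^{k+1}$.

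\begin{lem}\label{good}
The space $\mathcal O_c$ is $(c-2)$-connected. There is an odd continuous map $S^k\to\mathcal O_q$, unless $n+1$ is a power of $2$.
\end{lem}

\begin{proof}
The set $\mathcal D$ of pairs that are not good is the projection of
$$\mathcal I=\{(Q,B,[\xi]):\ Q\xi=0,\ B^{\top}\xi=0\}.$$
Since $Q\xi\perp\xi$, the set $\mathcal I$ is a vector bundle over $\RP^k$ whose fibres have codimension $k+c$ in the space of all pairs. So $\mathcal D$ has codimension at least $c$. This gives the first claim, and also the second when $k=q-1$.

Let $k=c=q$. The pairs for which $\xi$ varies in a space of dimension $d$ form a set of codimension $\binom d2+dq$. Over the set $d=1$ the projection $\mathcal I\to\mathcal D$ is a proper injective immersion. The rest of $\mathcal I$ has codimension at least $q$ in $\mathcal I$. So, off a set of codimension at least $2q+1$, $\mathcal D$ is a connected submanifold of codimension $q$. Hence $\pi_{q-1}\mathcal O_q$ is $\ZZ$ or $\ZZ/2$, generated by a meridian.

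The only obstruction to an odd map lies in the twisted cohomology group $H^q(\RP^q;\pi_{q-1}\mathcal O_q)$, which is $\ZZ$ or $\ZZ/2$. The obstruction is restricted from $\RP^\infty$, so its order is at most two. Therefore it vanishes if its reduction modulo $2$ does.

This reduction counts the zeros of $(x,\xi)\mapsto(Q(x)\xi,B(x)^\top\xi)$ on $\RP^q\times\RP^q$, for a generic odd map $(Q,B)$. If $L'$ is the tautological bundle of the second factor, this is a section of $L\otimes L'\otimes(L'^\perp\oplus\RR^q)$. With $u=w_1(L)$ and $v=w_1(L')$, the count is the coefficient of $u^qv^q$ in $(1+u+v)^{2q+1}/(1+u)$. This coefficient is $\binom{2q+1}q$, which is odd exactly when $q+1$ is a power of $2$.
\end{proof}

\subsection{Proof of Theorem \ref{exists}}
We shall find a compact subcomplex $Z\subset E$ and smooth $(Q,b)$ such that
\begin{equation}\label{alongZ}
b=0\quad\text{and}\quad(Q,d(b|E))\ \text{is good}\quad\text{at every point of }Z .
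\end{equation}
Then $E(Q,b)$ contains $Z\times0$ and is cut out transversally near it. We take for $U$ a smooth regular neighbourhood of $Z\times0$. By transversality, $U$ persists under the approximation of Lemma \ref{generic}, and by Lemma \ref{subpage} it becomes a page. Along a submanifold of codimension $c$, achieving \eqref{alongZ} amounts to choosing a section of a bundle with fibre $\mathcal O_c$, since the normal derivative of $b$ can be prescribed.

Put $Z_0=\RP^k\times0$ if $n+1$ is not a power of $2$. Otherwise let $Z_0$ be $\RP^q\times0$ minus an open disc away from $\RP^1$, so that $Z_0\simeq\RP^{q-1}$. In both cases Lemma \ref{good} gives a section over $Z_0$. If $n\not\equiv3\pmod4$, we take $Z=Z_0$ and we are done.

Let $n\equiv3\pmod4$. Define $\Gamma:S^q\times\RR\to E$ and $z:S^q\to E$ by
$$\Gamma(x,\tau)=([x_0:\dots:x_q],\tau x_1,\dots,\tau x_q),\qquad z=\Gamma(\cdot,1).$$
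The immersion $z$ has a single transversal double point $p=([1:0:\dots:0],0)$, and it meets $Z_0$ only at $p$. Let $\alpha\subset S^q$ be the half-circle $x_1\ge0$, $x_2=\dots=x_q=0$. The $2$-cell $\Delta=\Gamma(\alpha\times[0,1])$ joins the double point loop $z(\alpha)$ to $\RP^1\subset Z_0$. Put
$$Z=Z_0\cup z(S^q)\cup\Delta\ \simeq\ Z_0\vee S^q .$$

We define $(Q,b)$ in three stages. Near $p$ take $b=0$ and $Q$ invertible; this is possible because $k+1$ is even. Near $\Delta\setminus\{p\}$, the set $Z$ lies in the submanifold $\Gamma(\{x_1>0\}\times\RR)$ of codimension $q-1$. Since $\mathcal O_{q-1}$ is connected, we can extend $(Q,b)$ to a neighbourhood of $\Delta$ so that \eqref{alongZ} holds along this submanifold.

It remains to extend along $Z_0$ and $z(S^q)$, which are disjoint and embedded away from $\Delta$. Over both $Z_0$ and $S^q$ the bundle with fibre $\mathcal O_q$ has a section; over $S^q$ the bundle is trivial. The fibre is simply connected. So these sections can be deformed to agree with the data already chosen near $\RP^1$ and $\alpha$. This gives \eqref{alongZ}.

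The projection $U\to E$ is a local diffeomorphism at $(p,0)$. So $z$, viewed in $U$, has one transversal double point, whose loop is $T$. Hence $\mu_T(z)=1$. The framed manifold $\widetilde U$ lies in the boundary of a regular neighbourhood of $A$. This boundary is a framed hypersurface of $\RR^n$, homotopy equivalent to the end of $\RR^n$, and so has no $q$-dimensional homology. Thus $\mu_1(z)=0$, which proves (iii).

Finally, if $n+1$ is a power of $2$, we choose $U$ so that $\partial Z_0\subset\partial U$, and attach a $q$-handle along $\partial Z_0$. Since $\pi_{q-1}O(q)\to\pi_{q-1}O$ is onto, this can be done so that the framing extends. The core of the handle completes $Z_0$ to $\RP^q$. \qed

\section{Framed bordism and surgery.}\label{surgery}

In this section $n\ge8$, and $\beta\in\pi_n^s(\RP^\infty)$ is a class such that $\tr\beta$ is represented by a framed homotopy sphere. We prove the following.

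\begin{thm}\label{hcob}
There is a framed $h$-cobordism $Y$ over the page $U$ of Theorem \ref{exists} with $[Y]=\beta$.
\end{thm}

\subsection{Stable homotopy}
Cohomology has coefficients in $\FF$ unless others are indicated, and $w$ generates $H^1(\RP^\infty)$. We use the following known results.
\begin{enumerate}
\item[(S1)] The map $\tr:\pi^s_n(\RP^\infty)\to\pi_n^s$ is onto the $2$-primary part, \cite{KP}.
\item[(S2)] In the mod $2$ Adams spectral sequence of $\RP^\infty$, the $0$-line is spanned by classes $\hat h_i$, $i\ge1$, in stems $2^i-1$. The $1$-line is spanned by the classes $\hat h_ih_j$, in stems $2^i+2^j-2$. The transfer raises the filtration by one and sends these classes to $h_i$ and $h_ih_j$, see \cite{Lin}, \cite{CLM}.
\item[(S3)] For $i\ge4$ the classes $h_i$ and $h_0h_i$ are not permanent cycles, \cite[\S3.4]{Ra}. A framed manifold detected by $h_i^2$ has Kervaire invariant one, \cite{Br}.
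\item[(S4)] Let $K=K(\pi,q)$ with $\pi=\ZZ$ or $\ZZ/2$, and let $D_2K$ be its extended square. Then $\pi_i^sK=0$ for $q<i<2q$, and the stable James--Hopf invariant gives an isomorphism $\pi_{2q}^sK\cong H_{2q}(D_2K;\ZZ)$, see \cite{Milg}. This group is $\ZZ$ if $\pi=\ZZ$ and $q$ is even, and $\ZZ/2$ otherwise.
\item[(S5)] For a closed framed $X^{2q}$, the value of the Kervaire form on $u\in H^q(X)$ is the reduced class of $(X,u)$ in $\pi_{2q}^sK(\ZZ/2,q)=\ZZ/2$, see \cite{Bro}.
\end{enumerate}

\begin{lem}\label{filtration}
If $n$ is odd, or $n+2$ is a power of $2$, then $\beta$ has Adams filtration at least two.
\end{lem}

\begin{proof}
In these stems the only classes on the $0$-line and the $1$-line are $\hat h_i$ and $\hat h_ih_0$ with $i\ge4$, and $\hat h_ih_i$. A homotopy sphere has Kervaire invariant zero. So by (S2) and (S3) none of them detects $\beta$.
\end{proof}

\begin{lem}\label{formal}
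Let $F\to C\to G$ be a cofibre sequence of connective spectra of finite type. Suppose that $G$ is a product of suspensions of $H\ZZ$ and $H\FF$, and that $F$ is $(n-1)$-connected with $\pi_nF=\ZZ/2$. If $\gamma\in\pi_nC$ comes from $\pi_nF$ and has Adams filtration at least two, then $\gamma=0$.
\end{lem}

\begin{proof}
We may assume that $\gamma$ is the image of the generator. Let $\kappa\in H^{n+1}G$ be the pull-back of the fundamental class of $\Sigma F$. Under the natural map $C\cup_\gamma e^{n+1}\to G$, the class $\kappa$ pulls back to the class of the attached cell. By the filtration hypothesis, the latter spans a direct summand over the Steenrod algebra. So $\kappa$ is indecomposable over the Steenrod algebra. By the hypothesis on $G$, it is then nonzero on some element of $\pi_{n+1}G$. Hence $\pi_{n+1}G\to\pi_nF$ is onto, and $\gamma=0$.
\end{proof}

The next argument is in the spirit of Eccles \cite{Ec}.

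\begin{lem}\label{kervform}
Let $n=2q$ and let $X\to\RP^\infty$ represent $\beta$. Then the Kervaire form of $X$ vanishes on $w^q$.
\end{lem}

\begin{proof}
By (S5) we must show that the image $\gamma$ of $\beta$ under $w^q:\RP^\infty\to K=K(\ZZ/2,q)$ is zero. If $q+1$ is a power of $2$, apply Lemmas \ref{filtration} and \ref{formal} to $\Sigma^\infty K\to\Sigma^qH\FF$.

Otherwise, let $v\in H^2(D_2\RP^\infty)$ be the external square of $w$. The external square of $w^q$ is $v^q$. By (S4) and naturality, $\gamma$ is the value of $v^q$ on the James--Hopf invariant of $\beta$, which is a stable homotopy class. So it suffices to show that $v^q$ is decomposable over the Steenrod algebra.

We prove by induction that $v^m$ is decomposable whenever $m+1$ is not a power of $2$. If $m$ is even, then $v^m$ is a square. If $m=2r+1$, write $v^r=\sum_{i>0}\Sq^iy_i$. The Cartan formula gives
$$v^m=\sum_i\Sq^{2i}(vy_i^2)+\Big(v\sum_i\Sq^{i-1}y_i\Big)^2,$$
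which is decomposable.
\end{proof}

\subsection{Lifting the bordism class}
Let $P_j\to\RP^\infty$ be the $j$-th Postnikov section of $\RP^j$. Its fibre is $K(\ZZ,j)$, and $T$ acts on $\pi_jP_j=\ZZ$ by $(-1)^{j+1}$. Its Postnikov invariant is the nonzero element of $H^{j+1}(C_2;\pi_jP_j)=\ZZ/2$. The map $\RP^j\to P_j$ is $(j+1)$-connected. Put $\epsilon=(-1)^{q+1}$, and let $\ZZ_\epsilon$ be $\ZZ$ with $T=\epsilon$.

\begin{lem}\label{liftq}
The class $\beta$ lifts to $\Omega_n^{fr}(P_q)$.
\end{lem}

\begin{proof}
Let $C$ be the suspension spectrum of the cofibre of $P_q\to\RP^\infty$, and let $\gamma\in\pi_nC$ be the image of $\beta$. We must show that $\gamma=0$.

The spectrum $C$ is the homotopy orbit spectrum of an action of $C_2$ on $\Sigma\Sigma^\infty K(\ZZ,q)$. By (S4), Postnikov truncation gives a cofibre sequence $F\to C\to G$ with $G=(\Sigma^{q+1}H\ZZ_\epsilon)_{hC_2}$. Here $F$ is $2q$-connected, and $\pi_{2q+1}F$ is the group of coinvariants of $\pi^s_{2q}K(\ZZ,q)$. The spectrum $G$ is a product of Eilenberg--Mac Lane spectra, with $\pi_iG=H_{i-q-1}(C_2;\ZZ_\epsilon)$.

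If $n=2q$, then $\pi_nG=0$, and so $\pi_nC=0$. Let $n=2q+1$. Then $\pi_nG=\ZZ/2$, and by Lemma \ref{filtration} the image of $\gamma$ in it is zero. So $\gamma$ comes from $\pi_nF$. If $q$ is odd, Lemma \ref{formal} gives $\gamma=0$.

If $q$ is even, $T$ acts trivially on $\pi_{2q}^sK(\ZZ,q)=\ZZ$, since this group is detected by the square of the fundamental class. So $\pi_nF=\ZZ$. This group injects into $\pi_nC$ because $\pi_{n+1}G$ is finite. Since $\beta$ has finite order, $\gamma=0$.
\end{proof}

\begin{lem}\label{liftk}
The class $\beta$ lifts to $\Omega_n^{fr}(P_k)$.
\end{lem}

\begin{proof}
For odd $n$ this is Lemma \ref{liftq}. Let $n=2q$. By that lemma and surgery below the middle dimension, $\beta$ is represented by a $q$-connected map $X\to P_q$. Put $H=\pi_qX=H_q(\widetilde X;\ZZ)$. The map $\RP^q\to P_q$ lifts to $X$. Let $e\in H$ be the class of $S^q\to\RP^q\to X$. Let $d\in H$ be such that $x\mapsto x\cdot d$ is the homomorphism $H\to\pi_qP_q=\ZZ$. Then $e\cdot d=1$, $Te=\epsilon e$, and
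\begin{equation}\label{d}
Td=\epsilon d,\qquad e\cdot d\ \text{is odd},\qquad d\ \text{is primitive}.
\end{equation}
The group $H_q(X;\FF)$ is spanned by $[\RP^q]$ and the spherical classes. Any $d$ satisfying \eqref{d} has odd intersection in $X$ with the former and even intersection with the latter. So its image in $H_q(X;\FF)$ is Poincar\'e dual to $w^q$. We now arrange that $\mu(d)=0$, keeping \eqref{d}.

Let $q$ be even. The number $e\cdot e$ is twice the twisted self-intersection number of $\RP^q$, which is even because $X$ is framed. So $4$ divides $e\cdot e$. Replacing $d$ by $d+e$ if necessary, we have $d\cdot d=-4c$ with $c\in\ZZ$. Take the connected sum of $X$ with a null-bordant $S^q\times S^q$, with standard classes $a,b$. The class $d+(1-T)(ca+b)$ satisfies \eqref{d} and has square zero. So $\mu$ vanishes on it.

Let $q$ be odd. Write $H=\langle e,d\rangle\perp H'$. Since $C_2$ acts freely on $\widetilde X$, the spectral sequence with terms $\widehat H^*(C_2;H_*(\widetilde X;\ZZ))$ converges to zero. Its rows come from $\ZZ$, $H$ and $\ZZ$. Hence $\widehat H^0(C_2;H)\oplus\widehat H^1(C_2;H)$ has order at most $4$. The trivial module $\langle e,d\rangle$ already contributes this order. So the lattice $H'$ has no Tate cohomology, and it is therefore free over $\Lambda$.

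By (W2), the form on $H'$ is Witt equivalent to one induced from $\ZZ$. So $\mu_1|H'$ has Arf invariant zero. The Kervaire invariant of $\widetilde X$ is zero, so $\mu_1|\langle e,d\rangle$ also has Arf invariant zero. Thus $\mu_1$ vanishes on $d$ or on $d+e$; call this class $d$. Lemma \ref{kervform} gives $\mu_1(d)+\mu_T(d)=0$. Hence $\mu(d)=0$.

In both cases, let $X'$ be the result of framed surgery on $d$. Its universal cover is $(q-2)$-connected, and
$$\pi_{q-1}X'=\Lambda/\lambda(H,d)=\Lambda/(1+\epsilon T)=\ZZ_{-\epsilon}.$$
If the first Postnikov invariant of $X'$ were zero, the inclusion $\RP^q\subset\RP^\infty$ would lift to $X'$. By general position the lift would miss the dual $(q-1)$-sphere of the surgery. It would then give a lift to $X$ missing the sphere $d$. This is impossible, since $d$ is dual to $w^q$. So the $(q-1)$-st Postnikov section of $X'$ is $P_{q-1}$.
\end{proof}

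\subsection{Proof of Theorem \ref{hcob}}

\emph{Step 1: a normal map.}
Let $N\subset U^+$ be a closed tubular neighbourhood of $\RP^k$, and map $N\times I$ to $P_k$ through the projection onto $\RP^k$. Let $X\to P_k$ be given by Lemma \ref{liftk}. By framed surgery in the interior of $(N\times I)\#X$ we obtain a cobordism $Y$ over $N$, with $[Y]=\beta$ and with a $q$-connected map $Y\to P_k$.

The pair $(Y,N\times1)$ is $(q-1)$-connected. Put $\partial_0=N\times0\cup\partial N\times I$. By duality, $H^i(Y,\partial_0)$ vanishes with all local coefficients for $i\ge n-q+1=k+2$. Since $N\to P_k$ is $(k+1)$-connected, the map $Y\to P_k$ deforms, relative to $\partial_0$, to a map $r:Y\to N$. The restriction of $r$ to $N\times1$ is the identity on $\partial N$. It is an isomorphism on $\pi_1$ and $\pi_k$, and so it is a homotopy equivalence.

Add the product $(U^+\setminus N)\times I$ to $Y$, keeping the notation. Together with the framings and a function $Y\to I$, the map $r$ gives a degree one normal map
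$$Y\to U^+\times I .$$
It is the identity on $U^+\times0\cup\partial U^+\times I$, and a homotopy equivalence on $U^+\times1$.

If $n+1$ is a power of $2$, let $D$ be the cocore of the handle of $U^+$, chosen to meet $N$ in a fibre. The original map $Y\to P_q$ is constant on the boundary of the product of this fibre with $I$. Since $\pi_qN=\pi_qP_q$, it follows that
\begin{equation}\label{null}
r\,|\,\partial(D\times I)\ \text{is null-homotopic}.
\end{equation}

\emph{Step 2: the surgery obstruction.}
We show that $Y$ is framed bordant, relative to its boundary and over $\RP^\infty$, to an $h$-cobordism. This is clear if the obstruction $\omega\in L_n(\Lambda)$ of the normal map is zero. By (W2), that is so for $n\equiv1\pmod 4$.

Let $n$ be even. Then $U^+\times I$ has no $q$-dimensional homology. So the invariants in (W2) that detect $\omega$ are those of the closed framed manifold $Y\cup-(U^+\times I)$: its signature and that of its double cover, or its Kervaire invariant. The signatures vanish because the manifolds are framed. The Kervaire invariant vanishes because $\beta$ maps to zero in $\Omega_n^{fr}$. So again $\omega=0$.

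There remains the case $n\equiv3\pmod4$, $\omega\ne0$. Here we use the class $z$. For a nonsingular $(-1)$-quadratic form $K$ over $\Lambda$, consider the lagrangians
$$F_1=\{(x,x)\},\qquad F_T=\{(x,Tx)\}$$
of $K\oplus-K$. The resulting formation defines a homomorphism $L_2(\Lambda)\to L_3(\Lambda)$, namely the product with a circle mapped to $T$, see \cite{Ran}. By (W2) it is an isomorphism. So the formation represents $\omega$ if $K$ has a basis $a,b$ with
$$\lambda(a,b)=1,\qquad\mu(a)=\mu(b)=T,$$
since this form has Arf invariant one.

Realize the formation over $U$ as in \cite[Theorem 6.5]{Wa}, and extend by a product over $U^+\setminus U$. We get a normal bordism $Y_0$ from $U^+$ to a homotopy equivalent manifold $U'$. It has two trivial $q$-handles and two $(q+1)$-handles. Its middle level is $U^+\#2(S^q\times S^q)$, where the new summands carry the form $K\oplus-K$. The belt spheres of the $q$-handles form a basis of $F_1$. The attaching spheres of the $(q+1)$-handles form a basis of $F_T$.

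In the middle level consider the classes
$$(a,0)+z,\qquad(0,b)+z .$$
The class $z$ is orthogonal to $K\oplus-K$, and satisfies $\mu(z)=T$ and $\lambda(z,z)=0$. So $\lambda$ and $\mu$ vanish on these two classes, and by (W1) they are represented by disjoint framed spheres. Do surgery on $Y_0$ along them. This attaches two $(q+1)$-handles to each half of $Y_0$. The two classes pair unimodularly with $F_1$, and also with $F_T$. So each half becomes an $h$-cobordism. Thus $Y_0$ is framed bordant to an $h$-cobordism $Y_2$ from $U^+$ to $U'$, which is a product over $U^+\setminus U$.

The normal map $(-Y_0)\cup_{U^+}Y\to U^+\times I$ has obstruction zero. So it is normally bordant to a homotopy equivalence $Y_1\to U^+\times I$, where $Y_1$ is an $h$-cobordism from $U'$ to $U^+$. Now $Y$ is framed bordant to $Y_0\cup(-Y_0)\cup Y$, and hence to the $h$-cobordism $Y_2\cup Y_1$.

\emph{Step 3: removing the handle.}
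We may now assume that $Y$ is an $h$-cobordism over $U^+$. This finishes the proof unless $n+1$ is a power of $2$. In that case $q\equiv3\pmod4$ and $q\ge7$.

By \eqref{null}, the sphere $\partial(D\times I)\subset\partial Y$ is null-homotopic in $Y$. Indeed, the surgeries of Step 2 made the normal map on $Y$, or on $Y_1$, a homotopy equivalence without changing it on the boundary; and $Y_0$, $Y_2$ are products over the handle.

Write the product of the handle with $I$ as $D^{q+1}\times D^q$, where $D^{q+1}=D\times I$. By the Smale--Hirsch theorem, the inclusion $S^q\times D^q\subset\partial Y$ extends to an immersion $D^{q+1}\times D^q\to Y$ compatible with the framings. We apply the theorem of Dax \cite{Dax} and Hatcher--Quinn \cite{HQ} to the core $D^{q+1}$. Since $2n>3(q+2)$, the core is regularly homotopic, relative to its boundary, to an embedding if its double point invariant vanishes.

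This invariant lies in a one-dimensional normal bordism group of $(\Omega Y)_{hC_2}$, where $C_2$ reverses loops. Since $\pi_1Y=C_2$ and $\pi_2Y=0$, this space has a $2$-connected map to the disjoint union of two copies of $\RP^\infty$. Since $Y$ is framed, the coefficient bundle is $q$ times the tautological line bundle. So the group is the sum of two copies of
$$\pi^s_{q+1}(\RP^\infty/\RP^{q-1}).$$
In this stunted projective space the $(q+1)$-cell is attached by degree two, as $q$ is odd. So the group is generated by the Hopf map on the bottom cell. The $(q+2)$-cell kills this element, as $\Sq^2w^q=w^{q+2}$ for $q\equiv3\pmod4$. Thus the group is zero, and we may assume that $D^{q+1}\times D^q$ is embedded.

Let $Y^-$ be the closure of its complement in $Y$. It is a framed cobordism over $U$, with fundamental group $C_2$. The manifolds $Y$ and $U^+\times I$ are obtained from $Y^-$ and $U\times I$ by attaching the same framed $q$-handle. Hence $[Y^-]=[Y]=\beta$. At each end, the map $H_*(U^+,U;\Lambda)\to H_*(Y,Y^-;\Lambda)$ is an isomorphism. By the five lemma, $Y^-$ is an $h$-cobordism over $U$. \qed

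\section{Proof of Theorem \ref{local}}

By Theorem \ref{exists} and Corollary \ref{bP},
$$2\Theta_n+bP_{n+1}\subset\mathcal B_n .$$
This settles the case $n=7$, since $\Theta_7=bP_8$.

Let $n\ge8$ and $\Sigma\in\Theta_n$. By \cite{KM}, $\Sigma$ admits a framing. Let $\alpha\in\pi_n^s$ be its class, and choose an odd integer $m$ such that $m\alpha$ is $2$-primary. By (S1), $m\alpha=\tr\beta$ for some $\beta\in\pi_n^s(\RP^\infty)$.

Theorem \ref{hcob} gives a framed $h$-cobordism $Y$ over a page with $[Y]=\beta$. By Lemma \ref{page}, the sphere $\Sigma(Y)$ belongs to $\mathcal B_n$ and is framed bordant to $m\Sigma$. Hence $m\Sigma-\Sigma(Y)\in bP_{n+1}$, and so $m\Sigma\in\mathcal B_n$. Since $m$ is odd and $2\Sigma\in\mathcal B_n$, we conclude that $\Sigma\in\mathcal B_n$. \qed

\end{document}
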